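\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathsf T}
\newcommand{\Ts}{\Theta^\star}
\newcommand{\Ss}{\Sigma^\star}
\newcommand{\Th}{\widehat\Theta}
\newcommand{\cG}{\mathcal G}
\newcommand{\op}[1]{\lVert #1\rVert_{\mathrm{op}}}
\newcommand{\mx}[1]{\lVert #1\rVert_{\max}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{arg\,min}
\setlist[enumerate]{label=(\alph*)}
\allowdisplaybreaks

\title{\bf On the high-dimensional inconsistency of the graphical Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

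\begin{abstract}
This paper asks whether the graphical Lasso can estimate a sparse precision matrix when no incoherence condition is imposed. We consider $p$-dimensional Gaussian models with bounded degree and bounded eigenvalues, which other polynomial-time methods estimate in operator norm from $O(\log p)$ samples. For every $\varepsilon>0$, we construct such a model on which the graphical Lasso needs $p^{1-\varepsilon}$ samples, even when an oracle that sees both the data and the truth chooses the regularization parameter. Up to a factor $p^{\varepsilon}$, its worst-case sample complexity is therefore that of the inverse sample covariance matrix. In the usual range of the regularization parameter, we also show that the estimate is inconsistent entrywise and that no thresholding of it recovers the graph, although every edge has constant strength. The cause is a cascade in which false edges force the selection of further false edges.
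\end{abstract}

\section{Introduction}

Suppose that we observe independent vectors
\[
X_1,\dots,X_n\sim\mathsf N(0,\Ss)\quad\text{in }\mathbf R^p,
\]
and wish to estimate the precision matrix $\Ts=(\Ss)^{-1}$. The pairs $i\ne j$ with $\Ts_{ij}\neq0$ are the \emph{edges} of the conditional independence graph. The best-known estimator is the \emph{graphical Lasso}~\cite{YL07,BEA08,FHT08},
\begin{equation}\label{eq:glasso}
\Th_\lambda:=\argmin_{\Theta\succ0}\Big\{\tr(S\Theta)-\log\det\Theta+\lambda\sum_{i\ne j}|\Theta_{ij}|\Big\},
\qquad S:=\frac1n\sum_{k=1}^nX_kX_k^\T .
\end{equation}
We study it on the class of sparse and well-conditioned models
\[
\cG_p(d,M):=\Big\{\Theta\in\mathbf R^{p\times p}:\ \tfrac1M I\preceq\Theta\preceq MI,\ \text{each row has at most $d$ nonzero entries}\Big\},
\]
where $d$ and $M$ stay fixed as $p$ grows. We write $\op{\cdot}$ for the operator norm and $\mx{\cdot}$ for the largest absolute entry.

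\subsection{A motivation from the existing guarantees}

The class $\cG_p(d,M)$ is statistically and computationally easy. The CLIME estimator, which solves one linear program per column, has operator norm error $O(\sqrt{\log p/n})$ on it~\cite{CLL11}. Thus $O(\log p)$ samples give any fixed accuracy. After thresholding, they also recover the graph if the edges have constant strength.

For the graphical Lasso there are two kinds of guarantee. Ravikumar, Wainwright, Raskutti and Yu~\cite{RWRY11} obtain the rate $\sqrt{\log p/n}$, but they assume an incoherence condition on $\Ss\otimes\Ss$. Rothman, Bickel, Levina and Zhu~\cite{RBLZ08} make no such assumption, but their argument passes through the Frobenius norm. On $\cG_p(d,M)$ it gives the rate $\sqrt{p\log p/n}$, which says nothing when $n\le p$.

These sample sizes are exponentially far apart. It is known that without incoherence the graphical Lasso can select false edges~\cite{Mei08}. However, a few false entries of size $O(\lambda)$ do no harm to estimation, and thresholding removes them. To our knowledge, the following question has remained open.
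\begin{quote}
\emph{Does a well-tuned graphical Lasso attain the rate $\sqrt{\log p/n}$ on $\cG_p(d,M)$? Is it at least consistent when $n$ is much smaller than $p$?}
\end{quote}

\subsection{Determining the worst-case error}

Our first result answers both parts in the negative.

\begin{theorem}\label{thm:op}
For every $\varepsilon\in(0,1)$ there are positive constants $d,M,c,p_0$, depending only on $\varepsilon$, with the following property. For each $p\ge p_0$ there is $\Ts\in\cG_p(d,M)$ such that, for every $n\ge\log p$,
\[
\inf_{\lambda>0}\ \op{\Th_\lambda-\Ts}\ \ge\ c\,\Big(1\wedge\sqrt{\frac{p^{1-\varepsilon}}{n}}\Big)
\]
with probability at least $0.99$.
\end{theorem}

\noindent We derive this in Section~\ref{sec:closer} from a deterministic statement, Theorem~\ref{thm:det}.

In particular, the graphical Lasso has constant error for all $\log p\le n\le p^{1-\varepsilon}$. The infimum over $\lambda$ is taken after the data are drawn. The bound therefore covers cross-validation, information criteria and every other tuning rule.

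The bound is sharp up to the factor $p^{\varepsilon/2}$. When $n$ exceeds a large multiple of $p$, letting $\lambda\downarrow0$ gives the estimate $S^{-1}$, whose error is $O(\sqrt{p/n})$. When $n$ exceeds a large multiple of $\log p$, a large $\lambda$ gives the estimate $\diag(1/S_{ii})$, whose error is $O(1)$. In the worst case, no intermediate value of $\lambda$ does much better than these two extremes.

\subsection{Can thresholding recover the graph?}

One might hope that the error in Theorem~\ref{thm:op} consists only of many small entries. This is not so.

\begin{theorem}\label{thm:graph}
There is a universal constant $C$ such that the following holds. For every $\varepsilon\in(0,1)$ there are $d,\delta,p_0>0$ and, for each $p\ge p_0$, a matrix $\Ts\in\cG_p(d,2)$ whose nonzero entries all have magnitude at least $\delta$, with this property. If $\log p\le n\le p^{1-\varepsilon}$, then with probability at least $1-1/p$, simultaneously for all $\lambda\ge C\sqrt{\log p/n}$,
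\begin{enumerate}
\item $\mx{\Th_\lambda-\Ts}\ge\delta$, and
\item there is no $\tau\ge0$ for which $\{(i,j):i\ne j,\ |(\Th_\lambda)_{ij}|>\tau\}$ is the edge set of $\Ts$.
\end{enumerate}
\end{theorem}

\noindent This too is proved in Section~\ref{sec:closer}.

Both theorems remain true if the diagonal is penalized in~\eqref{eq:glasso}. Once $n\ge C\log p$, Theorem~\ref{thm:graph} also holds for the variant that standardizes the variables and rescales the result~\cite{RBLZ08}.

We note three limits of these results. Theorem~\ref{thm:graph} concerns the range of $\lambda$ used in the existing theory, and we make no claim about thresholding below that range. For small $\lambda$, the proof of Theorem~\ref{thm:op} uses unequal variances, so that part does not cover the standardized variant. Finally, the constants are very large and have not been optimized; the degree is $d=\exp(O(1/\varepsilon))$.

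\subsection{A guarantee without incoherence}

The degree in Theorem~\ref{thm:graph} must grow as $\varepsilon\to0$. On each fixed class, a sublinear number of samples is enough for entrywise consistency.

\begin{theorem}\label{thm:upper}
For $d\ge2$ and $M\ge1$ there are $c,C>0$, depending only on $(d,M)$, such that if $\Ts\in\cG_p(d,M)$ and $\mx{S-\Ss}\le\lambda\le c$, then
\[
\mx{\Th_\lambda-\Ts}\le C\big(\lambda+\lambda^2p^{1-c}\big).
\]
\end{theorem}

\noindent The proof is in Section~\ref{sec:upper}. With $\lambda\asymp\sqrt{\log p/n}$, thresholding therefore recovers a graph with edges of constant strength from $O(p^{1-c}\log p)$ samples. Theorem~\ref{thm:graph} shows that this polynomial form cannot be avoided.

\subsection{Connections to earlier work}

\paragraph{Lower bounds under oracle tuning.}
Our starting point is the work of Pathak and Ma~\cite{PM24} on the Lasso in linear regression. They place two blocks of different scales side by side and split the values of $\lambda$ at a threshold. Below the threshold, noise in the block of larger scale is not suppressed. Above it, the signal in the other block is biased. We use the same scheme for Theorem~\ref{thm:op}. Their polynomial loss comes from a ratio of scales that grows with $n$. Here the ratio is a constant, and it serves to force $\lambda$ well above the noise level of the signal block. The polynomial loss comes from a new construction for that block. Other regression lower bounds that allow data-dependent tuning appear in~\cite{ZWJ17,Bel18}.

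\paragraph{Failures of the graphical Lasso.}
Meinshausen~\cite{Mei08} gave a model on four variables for which the support of $\Th_\lambda$ is inconsistent. Since the dimension is fixed, the estimate itself is still consistent there. The papers~\cite{HLCH16,KKMM20} document poor graph recovery in models with nearly linear dependencies among the variables. In Theorem~\ref{thm:graph}, by contrast, the condition number is at most $4$.

\paragraph{Estimators that need no incoherence.}
Columnwise methods~\cite{Yua10,CLL11,SZ13} have operator norm guarantees that depend on the degree and not on the total number of edges. Minimax rates are given in~\cite{CLZ16}. Loh and Wainwright~\cite{LW17} remove the incoherence condition from the penalized likelihood by using a nonconvex penalty. Our results show that the advantage of the columnwise methods over~\eqref{eq:glasso} is not an artifact of the analysis.

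\paragraph{Techniques.}
We use the primal--dual witness method~\cite{Wai09,RWRY11}, the decoupling of the graphical Lasso across blocks~\cite{WFS11,MH12}, and elimination in decomposable models~\cite{Lau96}. The exponential weights in the proof of Theorem~\ref{thm:upper} follow the idea of Combes and Thomas~\cite{CT73}.

\section{A closer look at how the graphical Lasso fails}\label{sec:closer}

To treat all variants together, we allow the penalty $\sum_{i,j}\lambda_{ij}|\Theta_{ij}|$. Here $\Lambda=(\lambda_{ij})$ is symmetric and nonnegative, with positive off-diagonal entries. The input $S$ is any positive semidefinite matrix with positive diagonal. The minimizer $\Th$ and its inverse $W$ are characterized by
\begin{equation}\label{eq:kkt}
|W_{ij}-S_{ij}|\le\lambda_{ij},\qquad W_{ij}-S_{ij}=\lambda_{ij}\sign(\Th_{ij})\quad\text{if }\Th_{ij}\ne0;
\end{equation}
see Appendix~\ref{app}. We call $(S,\Lambda)$ \emph{$\lambda$-regular} if
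\[
\mx{S-\Ss}\le0.01\lambda,\qquad |\lambda_{ij}-\lambda|\le0.01\lambda\quad(i\ne j),\qquad \lambda_{ii}\le1.01\lambda .
\]
In that case $E:=W-\Ss$ satisfies
\begin{equation}\label{eq:E}
|E_{ij}|\le1.02\lambda,\qquad \sign(\Th_{ij})E_{ij}\ge0.98\lambda\quad\text{if $i\neq j$ and }\Th_{ij}\ne0 .
\end{equation}
The next result describes the signal block. It applies even when $S=\Ss$, so the failure is caused by bias.

\begin{theorem}\label{thm:det}
For every $\varepsilon\in(0,1)$ there are $d,\delta,p_0>0$ such that, for each $p\ge p_0$, there are $p'\le p/2$ and $\Ts\in\cG_{p'}(d,2)$ with the following properties. The nonzero entries of $\Ts$ have magnitude at least $\delta$, and $\Ss_{ii}\in[1,1.001]$ for all $i$. For every $\lambda>0$ and every $\lambda$-regular pair $(S,\Lambda)$:
\begin{enumerate}
\item $\op{\Th-\Ts}\ge\delta\wedge\lambda p^{(1-\varepsilon)/2}$;
\item if $\lambda^2p^{1-\varepsilon}\ge1$, then either some edge has $\Th_{ij}=0$, or some non-edge has $\Th_{ij}\ge1$ while some edge has $|\Th_{ij}|\le1/2$.
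\end{enumerate}
\end{theorem}

\noindent The proof occupies Sections~\ref{sec:det} and~\ref{sec:prop}. We first describe the mechanism informally.

To first order, $\Th-\Ts\approx-\Ts E\Ts$. By~\eqref{eq:E}, each selected entry produces an entry of $E$ of size about $\lambda$. Many such entries with coherent signs can force the selection of a non-edge. That non-edge then produces an entry of $E$ as large as the one a true edge produces, so the process can repeat. We arrange for it to climb a tree, from the leaves to the top.

To keep the eigenvalues bounded, different branches act on their common parent through orthogonal vectors. Their effects would not accumulate under a linear response. But $E$ records only \emph{signs}, and orthogonal vectors can have sign vectors with a common nonzero mean. As a result all the cascades reach the top, where one variable acquires a very large number of false neighbors.

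\paragraph{Proof of Theorem~\ref{thm:op}.}
Let $\Theta^\circ$ be the matrix from Theorem~\ref{thm:det}, and let $C_0\ge1$ be the constant in~\eqref{eq:conc}. Set
\[
M:=\frac{1600C_0^2}{\varepsilon},\qquad
\Ts:=\begin{pmatrix}\Theta^\circ&0\\0&M^{-1}I_{p-p'}\end{pmatrix},\qquad
\overline\lambda:=\frac M8\sqrt{\frac{\varepsilon\log p}{n}}\ \ge\ \frac1{\sqrt n}.
\]

First let $\lambda\ge\overline\lambda$, and work on the event~\eqref{eq:conc}. Within the first block, the entries of $S-\Ss$ are at most $2C_0\sqrt{\log p/n}\le0.01\overline\lambda$ in magnitude. Between the blocks they are at most $C_0\sqrt{2M\log p/n}\le\overline\lambda$. So the problem decouples (Appendix~\ref{app}), and the input for the first block is $\lambda$-regular. By Theorem~\ref{thm:det}(a), the error is at least $\delta\wedge\sqrt{p^{1-\varepsilon}/n}$.

Now let $\lambda\le\overline\lambda$, and fix an index $i$ in the second block. Since $n\ge\log p$, we have $S_{ii}\ge M/4$ with probability tending to one as $p\to\infty$. Condition on the $i$th coordinates of the observations. For the other indices $j$ of the second block, the $S_{ij}$ are independent $\mathsf N(0,MS_{ii}/n)$ variables. If $S_{ii}\ge M/4$ and $p$ is large, each satisfies $|S_{ij}|\ge2\overline\lambda$ with probability at least
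\[
\mathbf P\big\{|\mathsf N(0,1)|\ge\tfrac12\sqrt{\varepsilon\log p}\big\}\ge p^{-\varepsilon/4}.
\]
There are at least $p/2-1$ such indices. By Chebyshev's inequality, with probability tending to one uniformly in $n$, at least $p^{1-\varepsilon}$ of them have $|S_{ij}|\ge2\overline\lambda$. For these, $|W_{ij}|\ge\overline\lambda$ by~\eqref{eq:kkt}. Hence $\op{W-\Ss}\ge\sqrt{p^{1-\varepsilon}/n}$ for every $\lambda\le\overline\lambda$.

If $\op{\Th_\lambda-\Ts}\le1/(2M)$, then $\op W\le2M$, and so $\op{W-\Ss}\le2M^2\op{\Th_\lambda-\Ts}$. The theorem follows with $c=\delta\wedge(2M^2)^{-1}$. \qed

\paragraph{Proof of Theorem~\ref{thm:graph}.}
Take $\Ts=\diag(\Theta^\circ,I_{p-p'})$ and $C\ge200C_0$. On the event~\eqref{eq:conc}, the input is $\lambda$-regular and the two blocks decouple. Since $n\le p^{1-\varepsilon}$, we have $\lambda^2p^{1-\varepsilon}\ge1$. Either alternative in Theorem~\ref{thm:det}(b) implies both claims. \qed

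\medskip
Both proofs allow $\lambda_{ii}=\lambda$. The standardized variant corresponds to $\lambda_{ij}=\lambda\sqrt{S_{ii}S_{jj}}$. In the second proof this choice is $\lambda$-regular once $n/\log p$ exceeds a universal constant.

\section{Proofs}

We write $[k]=\{1,\dots,k\}$, and $B_{UV}$ for the submatrix of $B$ with rows $U$ and columns $V$. In a directed graph, every vertex counts as a descendant of itself.

\subsection{Proof of Theorem~\ref{thm:det}}\label{sec:det}

Fix an integer $b\ge2$, and put $Q=2^{16}$, $K=2^{32}$ and $q=QK$. Let $g=3^\ell$ be the least power of $3$ with $(g-1)/2\ge Kb$, and put $r=Qg$. Choose nonzero, pairwise non-proportional vectors $w_c\in\mathbf F_3^\ell$, indexed by $c\in[K]\times[b]$. For $u\in\mathbf F_3^\ell$, let
\[
h_c(u)=-2\quad\text{if }\langle w_c,u\rangle=0,\qquad h_c(u)=1\quad\text{otherwise}.
\]
For uniform $u$, the values $\langle w_c,u\rangle$ are uniform and pairwise independent. Therefore the vectors $h_c$ are orthogonal, and
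\begin{equation}\label{eq:h}
\sum_uh_c(u)=0,\qquad \|h_c\|_2^2=2g,\qquad \|h_c\|_1=\tfrac43g,\qquad \#\{u:h_c(u)>0\}=\tfrac23g .
\end{equation}

\paragraph{The variables.} The \emph{model of height $J\ge1$} has two kinds of variables.

For each $\omega\in[b]^J$ there is a complete $q$-ary tree $T_\omega$ of \emph{tree variables}. Its elements of depth $k\in\{0,\dots,J\}$ are
\[
y=(\omega;\,i_1a_1,\dots,i_ka_k),\qquad i_j\in[Q],\quad a_j\in[K].
\]
The children of $y$ are obtained by appending a letter and are written $y\cdot ia$. The \emph{root} $y_\omega$ has depth $0$, and the \emph{leaves} have depth $J$. With $y$ we associate the word
\[
v(y)=(i_1c_1,\dots,i_kc_k),\qquad\text{where } c_j=(a_{j-1},\omega_j)\text{ and }a_0=1 .
\]
For $k<J$, put $c(y)=(a_k,\omega_{k+1})$. Then $v(y\cdot ia)=v(y)\cdot i\,c(y)$, which does not depend on $a$.

For each word $v$ that arises in this way there are $r$ \emph{block variables} $(v,i,u)$, with $i\in[Q]$ and $u\in\mathbf F_3^\ell$. We identify $v$ with this block. The $g$ variables with a given $i$ form its $i$th \emph{group}. The \emph{top block} is the empty word, and it equals $v(y_\omega)$ for every $\omega$. A word of length $J$ determines everything about a leaf except $a_J$, so it is associated with exactly $K$ leaves.

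\paragraph{The distribution.} Let $\alpha=2^{-12}/g$, $\beta=2^{-28}$ and $\kappa=2^{-28}/g$, so that
\begin{equation}\label{eq:gain}
\alpha r=\beta K=16 .
\end{equation}
Let $A$ be the matrix whose only nonzero entries are
\begin{align*}
A_{x'x}&=\alpha h_c(u)&&\text{for $x=(v,i,u)$ and $x'$ in the block $v\cdot ic$,}\\
A_{y'y}&=\beta&&\text{for a child $y'$ of a tree variable $y$,}\\
A_{yx}&=\kappa&&\text{for a leaf $y$ and $x\in v(y)$.}
\end{align*}
We call $x$ a \emph{parent} of $z$ if $A_{zx}\ne0$. This defines an acyclic graph. The model is $Z=AZ+\xi$ with $\xi\sim\mathsf N(0,I)$, so that $\Ts=(I-A)^\T(I-A)$.

Let $U_\omega$ consist of $T_\omega$ and the blocks $v(y)$ with $y\in T_\omega$. The $b^J$ sets $U_\omega$ cover all the variables, and each has at most $s:=4rq^J$ elements.

\begin{lemma}\label{lem:model}
We have $\op A\le1/4$, and every row of $A$ has $\ell_1$ norm at most $\rho:=2^{-11}$. The eigenvalues of $\Ts$ lie in $[1/2,2]$, and $\Ss_{xx}\in[1,1.001]$. Each row of $\Ts$ has $O(b^3)$ nonzero entries, all of magnitude at least $\kappa^2$.
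\end{lemma}

\begin{proposition}\label{prop:main}
In the model of height $J$, let $(S,\Lambda)$ be $\lambda$-regular, and suppose that
\begin{equation}\label{eq:small}
\lambda s^8\le10^{-13}\kappa/b .
\end{equation}
\begin{enumerate}
\item For every $x$ in the top block and every $\omega\in[b]^J$, we have $\Ts_{xy_\omega}=0$ and $|\Th_{xy_\omega}|\ge\lambda$.
\item If also $64\le b^J\lambda^2\le64b$, then some non-edge has $\Th_{xx'}\ge1$.
\end{enumerate}
\end{proposition}

Lemma~\ref{lem:model} is proved in Section~\ref{sec:model} and Proposition~\ref{prop:main} in Section~\ref{sec:prop}. We now deduce the theorem from them.

Take $b=q^{\lceil32/\varepsilon\rceil}$, and choose $\delta\in(0,\kappa^2]$ so small that
\[
(4r)^8(64b)^{1/4}(2\delta)^{1/2}\le10^{-13}\kappa/b .
\]
Let $J_\star$ be the largest integer with $8r(bq)^{J_\star}+2\le p/2$. Since $bq\le b^{1+\varepsilon/32}$, we have $b^{J_\star}\ge64p^{1-\varepsilon}$ for large $p$.

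Let $\Ts$ be the direct sum of the models of heights $1,\dots,J_\star$ and of one \emph{weak edge}: a pair of variables with unit variances and covariance $\delta$. The dimension is at most $p/2$. The weak edge has $|\Ts_{12}|=\delta/(1-\delta^2)\ge\delta$, and the remaining structural claims follow from Lemma~\ref{lem:model}. For a $\lambda$-regular input, the estimate decouples across the summands.

\paragraph{When $\lambda\ge2\delta$:} On the weak edge, $|S_{12}|\le\delta+0.01\lambda<\lambda_{12}$. Hence $\Th_{12}=0$, which gives (a) and (b).

\paragraph{When $\lambda<2\delta$:} Let $J_0\ge1$ be the least integer with $b^{J_0}\lambda^2\ge64$, and let $J=J_0\wedge J_\star$. Then $b^J\lambda^2\le64b$, and so
\[
q^{8J}\le b^{J/4}\le(64b)^{1/4}\lambda^{-1/2}.
\]
By the choice of $\delta$, condition~\eqref{eq:small} holds in the model of height $J$. By Proposition~\ref{prop:main}(a), some row of $\Th-\Ts$ has Euclidean norm at least $\lambda b^{J/2}\ge8\wedge\lambda p^{(1-\varepsilon)/2}$. This proves (a).

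If $\lambda^2p^{1-\varepsilon}\ge1$, then $J=J_0$, and Proposition~\ref{prop:main}(b) gives a non-edge with $\Th_{xx'}\ge1$. On the weak edge, $W$ is entrywise within $4\delta$ of $I_2$ by~\eqref{eq:E}, so $|\Th_{12}|\le1/2$. This proves (b). \qed

\subsubsection{Proof of Lemma~\ref{lem:model}}\label{sec:model}

The rows of $A$ have $\ell_1$ norm at most $\max\{\frac43\alpha g,\ \beta+\kappa r\}\le\rho$. Each of the three parts of $A$ is a sum of rank-one matrices whose left factors are orthogonal and whose right factors are orthogonal. Therefore
\[
\op A\le\alpha\sqrt{2gr}+\beta\sqrt q+\kappa\sqrt{Kr}=\tfrac1{16}\big(\sqrt2+1+g^{-1/2}\big)\le\tfrac14 .
\]
So the eigenvalues of $\Ts$ lie in $[9/16,25/16]$. It follows that $\Ss_{xx}=1+\operatorname{Var}((AZ)_x)\le1+2\rho^2$.

A variable has at most $r+1$ parents and at most $Kbr$ children, and $r=O(b)$. This bounds the number of nonzero entries in a row of $\Ts$. Finally, the entries of $I-A$ are integer multiples of $\kappa$, so those of $\Ts$ are integer multiples of $\kappa^2$. \qed

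\subsection{Proof of Proposition~\ref{prop:main}}\label{sec:prop}

Write $m:=b^J\lambda^2$. The total error will be large, so we cannot linearize the whole problem. We show instead that the estimate splits over the sets $U_\omega$, each of which is small enough to linearize.

Give every variable of $T_\omega$ the \emph{label} $\omega$. A block of depth $k$ has a word that contains $\omega_1,\dots,\omega_k$; give its variables the label $(\omega_1,\dots,\omega_k)$. Then $U_\omega$ is exactly the set of variables whose label is a prefix of $\omega$. Call two variables \emph{comparable} if the label of one is a prefix of the label of the other.

\begin{lemma}[Support]\label{lem:support}
If $x$ and $z$ are not comparable, then $\Th_{xz}=0$. Moreover, $\Th_{xx}\le16+512ms^2$ for every $x$.
\end{lemma}

Now fix $\omega$, and write $U=U_\omega$ and $R=I-A_{UU}$. The set $U$ contains the parents of its elements, so $(\Ss_{UU})^{-1}=R^\T R$. Define a symmetric matrix $Y$, depending on $\omega$, by
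\begin{equation}\label{eq:Y}
(W_{UU})^{-1}=R^\T(I-Y)R .
\end{equation}

\begin{lemma}[Linearization]\label{lem:linear}
Let $x,y\in U$.
\begin{enumerate}
\item If $y\in T_\omega$, then $\Ts_{xy}=(R^\T R)_{xy}$ and $\Th_{xy}=\Ts_{xy}-(R^\T YR)_{xy}$.
\item We have $|Y_{xy}|\le1.04\lambda$. If $x\ne y$ and $\Th_{xy}\ne0$, then $\sign(\Th_{xy})Y_{xy}\ge0.96\lambda$.
\item If $y\in T_\omega$ and $x,y$ have no common descendant, then $Y_{xy}=0$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Cascade]\label{lem:cascade}
Let $y\in T_\omega$ have depth $k$, and put $\sigma_k=(-1)^{J-k+1}$. The average of $\sigma_kY_{xy}$ over $x$ in any group of $v(y)$ is at least $\lambda/4$. If $k<J$, then $\Ts_{xy}=0$ and $|\Th_{xy}|\ge\lambda$ for all $x\in v(y)$.
\end{lemma}

\begin{lemma}[A large false edge]\label{lem:false}
Let $x$ and $x'$ range over the first and second groups of the top block, respectively. Then $\Ts_{xx'}=0$. If $64\le m\le64b$, the average of $\Th_{xx'}$ is at least $m/64$.
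\end{lemma}

Part (a) of the proposition is Lemma~\ref{lem:cascade} with $y=y_\omega$, and part (b) follows from Lemma~\ref{lem:false}. It remains to prove the four lemmas.

\subsubsection{Proof of Lemma~\ref{lem:support}}

Let $\widetilde\Theta$ minimize the objective among matrices that vanish on incomparable pairs. In this proof, $W=\widetilde\Theta^{-1}$ and $E=W-\Ss$. Conditions~\eqref{eq:kkt} and~\eqref{eq:E} hold on comparable pairs. In particular, by~\eqref{eq:small},
\begin{equation}\label{eq:Wlower}
W_{U_\omega U_\omega}\succeq\big(\tfrac12-1.02\lambda s\big)I\succeq\tfrac14I\qquad\text{for every }\omega .
\end{equation}
We will show that $|E_{zx}|\le5\rho\lambda$ on incomparable pairs. Then $|W_{zx}-S_{zx}|<\lambda_{zx}$ on those pairs, so~\eqref{eq:kkt} holds everywhere and $\widetilde\Theta=\Th$.

List the block variables by increasing depth, followed by the tree variables by increasing depth. Parents precede their children, and label lengths do not decrease. Let $P(z)$ be the set of variables that precede $z$ and are comparable with it. Their labels are prefixes of the label of $z$, so $P(z)\cup\{z\}$ lies in some $U_\omega$. Also, $P(z)$ contains the parents of $z$ and the parents of its own elements.

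Under $\mathsf N(0,W)$, let the row vector $\widetilde A_z$ hold the coefficients of the regression of $z$ on all its predecessors. We claim that it is supported on $P(z)$. For the last variable this follows from the support of $\widetilde\Theta$. Marginalizing that variable changes the precision matrix only on $P(z)\times P(z)$, which consists of comparable pairs. The claim follows by induction.

For every $x$ preceding $z$, we have $W_{zx}=\sum_u\widetilde A_{zu}W_{ux}$ and $\Ss_{zx}=\sum_uA_{zu}\Ss_{ux}$. With $P=P(z)$, this gives
\[
(\widetilde A_{zP}-A_{zP})W_{PP}=E_{zP}-A_{zP}E_{PP}.
\]
The entries on the right are at most $2\lambda$ in magnitude. By~\eqref{eq:Wlower} and~\eqref{eq:small},
\begin{equation}\label{eq:Atilde}
\|\widetilde A_z-A_z\|_2\le8\lambda\sqrt s,\qquad \|\widetilde A_z\|_1\le\rho+8\lambda s\le2\rho .
\end{equation}

Put $F(x)=\sum_{u\in P}(\widetilde A_{zu}-A_{zu})\Ss_{ux}$. The same two identities give
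\begin{equation}\label{eq:F}
E_{zx}=F(x)+\sum_{u\in P}\widetilde A_{zu}E_{ux}\qquad\text{for $x$ preceding $z$.}
\end{equation}
For $x\in P$, all the pairs in~\eqref{eq:F} are comparable, so $|F(x)|\le2\lambda$. For $x\notin P$, the noise $\xi_x$ is independent of $Z_P$, so $F(x)=\sum_wA_{xw}F(w)$. By induction along the list, $|F(x)|\le2\rho\lambda$ for all $x\notin P$.

Let $t$ be the largest value of $|E_{zx}|$ over incomparable pairs. Equation~\eqref{eq:F} gives $t\le2\rho\lambda+2\rho\max\{1.02\lambda,t\}$. Hence $t\le5\rho\lambda$, as required.

Finally, $\Th=(I-\widetilde A)^\T\diag(\nu_z^{-1})(I-\widetilde A)$, where $\nu_z$ is the residual variance in the regression of $z$. We have $\nu_z\ge1/4$ by~\eqref{eq:Wlower}, and there are at most $b^Js$ variables. So~\eqref{eq:Atilde} yields
\[
\Th_{xx}\le8\Ts_{xx}+8\sum_z(\widetilde A_{zx}-A_{zx})^2\le16+512\,b^J\lambda^2s^2 .
\]
This completes the proof. \qed

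\subsubsection{Proof of Lemma~\ref{lem:linear}}

(a) Row $y$ of $\Th$ vanishes outside $U$ by Lemma~\ref{lem:support}. The Schur complement formula then shows that row $y$ of $(W_{UU})^{-1}$ agrees with row $y$ of $\Th$. Also $\Ts_{xy}=(R^\T R)_{xy}$, because $y$ and its children lie in $U$. Now apply~\eqref{eq:Y}.

(b) By~\eqref{eq:Y}, we have $Y=R\bar ER^\T$ with
\[
\bar E:=\Ss_{UU}-\Ss_{UU}(W_{UU})^{-1}\Ss_{UU}=E_{UU}-E_{UU}(W_{UU})^{-1}E_{UU}.
\]
By~\eqref{eq:Wlower} and~\eqref{eq:small}, $\mx{\bar E-E_{UU}}\le4s(1.02\lambda)^2\le0.01\lambda$. The bound on the rows of $A$ gives $\mx{Y-\bar E}\le(2\rho+\rho^2)\mx{\bar E}\le0.01\lambda$. The claim now follows from~\eqref{eq:E}.

(c) Let $\Omega\subset U\times U$ consist of the pairs of block variables and the pairs that have a common descendant. This set is closed under replacing either member of a pair by one of its parents.

Put $D=-R^\T YR$, and let $(x,y)\notin\Omega$. Then $x\ne y$, one of the two is a tree variable, and $\Ts_{xy}=0$. By (a), $D_{xy}=\Th_{xy}$. Hence
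\begin{equation}\label{eq:offOmega}
D_{xy}\bar E_{xy}\ge0.97\lambda|D_{xy}|\qquad\text{for }(x,y)\notin\Omega .
\end{equation}

Define $E^\circ$ to equal $\bar E$ on $\Omega$. Off $\Omega$, define it recursively, from parents to children, by
\[
E^\circ_{xy}=\sum_uA_{xu}E^\circ_{uy}+\sum_wA_{yw}E^\circ_{xw}-\sum_{u,w}A_{xu}A_{yw}E^\circ_{uw}.
\]
By induction, $|E^\circ_{xy}|\le(2\rho+\rho^2)\cdot1.03\lambda\le0.01\lambda$ off $\Omega$. The recursion says that $Y^\circ:=RE^\circ R^\T$ vanishes off $\Omega$. By the closure property, so does $D^\circ:=-R^\T Y^\circ R$. Therefore, using~\eqref{eq:offOmega},
\[
-\|Y-Y^\circ\|_{\mathrm F}^2=\langle D-D^\circ,\bar E-E^\circ\rangle=\sum_{(x,y)\notin\Omega}D_{xy}\big(\bar E_{xy}-E^\circ_{xy}\big)\ge0 .
\]
Thus $Y=Y^\circ$, which vanishes off $\Omega$. \qed

\subsubsection{Proof of Lemma~\ref{lem:cascade}}

We use downward induction on $k$. If $y$ is a leaf and $x\in v(y)$, then $\Ts_{xy}=-\kappa$. Also $\op{R^\T YR}\le2\lambda s<\kappa$. By Lemma~\ref{lem:linear}, $\Th_{xy}<0$ and $Y_{xy}\le-0.96\lambda$. Since $\sigma_J=-1$, the claim holds for $k=J$.

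Let $k<J$ and $x=(v(y),i,u)$. Put $c=c(y)$, $v'=v(y)\cdot ic$ and $y_a=y\cdot ia$, so that $v(y_a)=v'$ for all $a\in[K]$. The children of $x$ are block variables and those of $y$ are tree variables, so $\Ts_{xy}=0$. By Lemma~\ref{lem:linear}(a),
\[
-\Th_{xy}=\sum_{x',y'}R_{x'x}Y_{x'y'}R_{y'y},
\]
where $x'$ is $x$ or a child of $x$, and $y'$ is $y$ or a child of $y$.

By Lemma~\ref{lem:linear}(c), a term is nonzero only if $x'$ and $y'$ have a common descendant. Such a descendant is a leaf $z$ below $y$. If $z$ lies below $y\cdot i'a$, then $v(z)$ begins with $v(y)\cdot i'c$. Since $z$ descends from $x$, we must have $i'=i$. If moreover $x'\ne x$, then $x'\in v'$. Hence
\[
-\Th_{xy}=Y_{xy}-\alpha h_c(u)\sum_{x'\in v'}Y_{x'y}-\beta\sum_{a\in[K]}Y_{xy_a}+\alpha\beta h_c(u)\sum_{a\in[K]}\sum_{x'\in v'}Y_{x'y_a}.
\]

By~\eqref{eq:gain} and $|h_c(u)|\ge1$, the first three terms have total magnitude at most
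\[
1.04\lambda\,(1+16+16)\,|h_c(u)|\le35\lambda|h_c(u)| .
\]
By the induction hypothesis, the last term has sign $\sigma_{k+1}\sign h_c(u)$ and magnitude at least $16^2\cdot\frac\lambda4|h_c(u)|=64\lambda|h_c(u)|$. So $|\Th_{xy}|\ge\lambda$ and $\sign\Th_{xy}=\sigma_k\sign h_c(u)$.

By Lemma~\ref{lem:linear}(b) and~\eqref{eq:h}, the average of $\sigma_kY_{xy}$ over $u$ is at least $\frac23(0.96\lambda)-\frac13(1.04\lambda)\ge\lambda/4$. \qed

\subsubsection{Proof of Lemma~\ref{lem:false}}

Assign a \emph{side} in $[Q]$ to every variable other than the roots $y_\omega$. The $i$th group of the top block has side $i$. Any other variable has side $i_1$, read from the first letter of its word. Children have the same side as any parent that has one. So variables on different sides have no common descendant, and in particular are not joined by an edge. Block variables on different sides also have no common ancestor, and so they are uncorrelated.

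Let $L$ be the set of block variables. Let $L_1$ be those on side $1$, and let $L_2=L\setminus L_1$. By Lemma~\ref{lem:support}, $\Th$ vanishes between different trees. Therefore
\[
\Th_{LL}=N+\Phi,\qquad N:=(W_{LL})^{-1},\qquad \Phi:=\sum_\omega\Phi^\omega,\qquad \Phi^\omega:=\Th_{LT_\omega}(\Th_{T_\omega T_\omega})^{-1}\Th_{T_\omega L}.
\]
For $i=1,2$, let $f_i$ equal $1/g$ on the $i$th group of the top block and $0$ elsewhere. It suffices to show that $f_1^\T\Phi f_2\ge m/32$ and $|f_1^\T Nf_2|\le m/64$.

\paragraph{Lower bound for $\Phi$:} Fix $\omega$, and write $T=T_\omega$ and $V=L\cap U_\omega$. The matrix $\Phi^\omega$ is supported on $V\times V$. Put $G=Y_{TV}R_{VV}$ and $H=I-Y_{TT}$. Since $R_{VT}=0$, Lemma~\ref{lem:linear}(a) gives
\[
\Th_{TT}=R_{TT}^\T HR_{TT},\qquad \Th_{TV}=-R_{TT}^\T(G+HA_{TV}).
\]
Consequently
\[
\Phi^\omega_{VV}=G^\T H^{-1}G+G^\T A_{TV}+A_{TV}^\T G+A_{TV}^\T HA_{TV}.
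\]
Column $x$ of $A_{TV}$ is supported on leaves on the side of $x$. By Lemma~\ref{lem:linear}(c), column $x$ of $G$ is supported on the root and on the side of $x$. By the same lemma, $H$ vanishes between distinct leaves. So the last three terms vanish on $L_1\times L_2$.

By Lemma~\ref{lem:linear}(b) and~\eqref{eq:small}, we have $\op G\le2\lambda s$ and $\op{H^{-1}-I}\le4\lambda s\le1$. Each entry of $G^\T H^{-1}G$ is therefore at most $8\lambda^2s^2$ in magnitude. Summing over the entries and over $\omega$,
\begin{equation}\label{eq:Phi1}
\sum_{x\in L_1,\,x'\in L_2}|\Phi_{xx'}|\le8ms^4 .
\end{equation}

Since each $h_c$ sums to zero, $R_{VV}f_i=f_i$, and so $Gf_i=Y_{TV}f_i$. The supports of $Gf_1$ and $Gf_2$ meet only at the root. By Lemma~\ref{lem:cascade}, both vectors have sign $\sigma_0$ and magnitude at least $\lambda/4$ there. Thus
\[
f_1^\T\Phi^\omega f_2\ge\frac{\lambda^2}{16}-16\lambda^3s^3\ge\frac{\lambda^2}{32}.
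\]
Summing over $\omega$ gives $f_1^\T\Phi f_2\ge m/32$.

\paragraph{Upper bound for $N$:} Let $N^\circ$ be $N$ with the entries between $L_1$ and $L_2$ set to zero. Let $\Theta'$ be $\Th$ with the block $\Th_{LL}$ replaced by $N^\circ+\Phi$. By the Schur complement formula, $\Theta'\succ0$ and $\det\Theta'/\det\Th=\det N^\circ/\det N$.

The objective at $\Theta'$ is at least its value at $\Th$. Hence
\[
\log\frac{\det N^\circ}{\det N}\le2\sum_{x\in L_1,\,x'\in L_2}\Big[-S_{xx'}N_{xx'}+\lambda_{xx'}\big(|\Phi_{xx'}|-|N_{xx'}+\Phi_{xx'}|\big)\Big].
\]
Here $\Ss_{xx'}=0$, so $|S_{xx'}|\le\lambda_{xx'}$. By the triangle inequality, each bracket is at most $2\lambda_{xx'}|\Phi_{xx'}|$. By~\eqref{eq:Phi1}, the right side is at most $33m\lambda s^4$.

The left side equals $-\sum_k\log(1-\tau_k^2)\ge\tau_1^2$, where $\tau_1\ge\tau_2\ge\cdots$ are the singular values of $N_{L_1L_1}^{-1/2}N_{L_1L_2}N_{L_2L_2}^{-1/2}$. Also $N_{xx}\le\Th_{xx}\le528ms^2$ by Lemma~\ref{lem:support}. For $x\in L_1$ and $x'\in L_2$, we conclude that
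\[
|N_{xx'}|\le\tau_1\sqrt{N_{xx}N_{x'x'}}\le528\,m\sqrt{33\,m\lambda s^8}\le\frac m{64}.
\]
The last step uses $m\le64b$ and~\eqref{eq:small}. Hence $|f_1^\T Nf_2|\le m/64$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

In this proof, $C$ denotes constants that depend only on $(d,M)$, and $\dist$ is the distance in the graph of $\Ts$. Put $\Delta=\Th_\lambda-\Ts$ and $E=\Th_\lambda^{-1}-\Ss$. By~\eqref{eq:kkt}, $\mx E\le2\lambda$, and $\Delta_{xy}E_{xy}\ge0$ whenever $\Ts_{xy}=0$.

Let $B=E\Th_\lambda E\succeq0$. From $\Delta=-\Ts E\Th_\lambda=-\Th_\lambda E\Ts$ we obtain
\[
\Delta=-\Ts E\Ts+\Ts B\Ts,\qquad \Ts B=-\Delta E .
\]
Since $|B_{zz'}|\le\max\{B_{zz},B_{z'z'}\}$, the first identity gives
\begin{equation}\label{eq:entry}
|\Delta_{xy}|\le C\lambda+C\max\big\{B_{zz}:\dist(z,\{x,y\})\le1\big\}.
\end{equation}
The second identity then gives
\begin{equation}\label{eq:row}
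(\Ts B)_{xx}\le2\lambda\sum_{y:\,\Ts_{xy}\ne0}|\Delta_{xy}|\le C\lambda^2+C\lambda\sum_{z:\,\dist(z,x)\le2}B_{zz}.
\end{equation}

Choose $a\in(0,0.1]$ with $dM(\cosh a-1)\le1/(2M)$. Fix a vertex $x_0$, and let
\[
k=\lfloor\log p/\log d\rfloor,\qquad w_x=e^{-a(\dist(x,x_0)\wedge k)},\qquad D=\diag(w_x).
\]
The symmetric part of $D\Ts D^{-1}$ has entries $\Ts_{xy}\cosh\log(w_x/w_y)$. By the choice of $a$, it is within $1/(2M)$ of $\Ts$ in operator norm. Hence
\[
\sum_xw_x^2(\Ts B)_{xx}=\tr\big(D\Ts D^{-1}\cdot DBD\big)\ge\frac1{2M}\sum_xw_x^2B_{xx}.
\]
By~\eqref{eq:row}, the left side is at most $C\lambda^2\sum_xw_x^2+C\lambda\sum_xw_x^2B_{xx}$. For small $\lambda$ the last term can be absorbed. This leaves
\[
B_{x_0x_0}\le C\lambda^2\sum_xw_x^2\le C\lambda^2\Big(\sum_{j<k}d^je^{-2aj}+pe^{-2ak}\Big)\le C\lambda^2p^{1-2a/\log d}.
\]
Since $x_0$ was arbitrary, the theorem follows from~\eqref{eq:entry}. \qed

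\appendix
\section{Standard facts about the graphical Lasso}\label{app}

\paragraph{Existence and optimality conditions.}
Let $S\succeq0$ have positive diagonal. For small $t>0$, the matrix $W_0=(1-t)S+t\diag(S)$ is positive definite and satisfies $|(W_0-S)_{ij}|\le\lambda_{ij}$. The objective is therefore at least $\tr(W_0\Theta)-\log\det\Theta$, so its sublevel sets are compact subsets of the positive definite cone. By strict convexity it has a unique minimizer, and~\eqref{eq:kkt} is the subgradient condition. The same argument applies when some off-diagonal entries are constrained to vanish. In that case~\eqref{eq:kkt} holds on the unconstrained entries.

\paragraph{Decoupling.}
Suppose that the indices are partitioned, and that $|S_{ij}|\le\lambda_{ij}$ whenever $i$ and $j$ lie in different parts. The direct sum of the solutions on the parts then satisfies~\eqref{eq:kkt}, so it equals $\Th$~\cite{WFS11,MH12}.

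\paragraph{Concentration.}
There is a universal constant $C_0\ge1$ such that, if $p\ge2$ and $n\ge\log p$, then with probability at least $1-1/p$,
\begin{equation}\label{eq:conc}
|S_{ij}-\Ss_{ij}|\le C_0\sqrt{\Ss_{ii}\Ss_{jj}\,\frac{\log p}{n}}\qquad\text{for all }i,j .
\end{equation}
This follows from Bernstein's inequality for sub-exponential variables~\cite[Lemma 2.7.7 and Theorem 2.8.1]{Ver18} and a union bound.

\end{document}
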